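\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\PCG}{\textsc{PC}$\cG$}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Partial complementation to interval, chordal\\ and $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph class $\cG$, the partial complementation problem asks whether a given graph can be moved into $\cG$ by complementing one induced subgraph. Fomin, Golovach, Str{\o}mme and Thilikos left its complexity open for interval, chordal and $P_5$-free graphs. We settle all three cases. The problem is solvable in polynomial time for interval graphs, and it is NP-complete for chordal graphs and for $P_5$-free graphs. Our reduction also applies to perfect graphs, and it completes the classification for classes defined by one forbidden induced path or cycle.
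\end{abstract}

\section{Introduction}

When a graph class can be recognized efficiently, one may hope to recognize also the graphs that are one modification away from it. For the deletion of a vertex or an edge, it is enough to try every possibility. This fails for operations such as Seidel switching, which act on an arbitrary vertex set and can therefore be applied in exponentially many ways.

Partial complementation, also called subgraph complementation, is an operation of the second kind. It is due to Kami\'nski, Lozin and Milani\v{c}~\cite{KLM}. For $S\subseteq V(G)$, the \emph{partial complement} $G\oplus S$ arises from $G$ by reversing the adjacency of every two distinct vertices of $S$. Each class $\cG$ gives a decision problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Partial Complement to $\cG$} (\PCG)\\
\textbf{Input:} A graph $G$ on $n$ vertices.\\
\textbf{Question:} Does $G\oplus S\in\cG$ hold for some $S\subseteq V(G)$?
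\end{minipage}}
\medskip

Fomin, Golovach, Str{\o}mme and Thilikos~\cite{FGST} solved \PCG{} in polynomial time for efficiently recognizable classes that are triangle-free or of bounded degeneracy, for $\mathbf{MSO}_1$-definable classes of bounded clique-width, and for classes given by $2\times2$ partition matrices. They proved NP-completeness for regular graphs. They also listed five open cases: chordal graphs, interval graphs, $P_5$-free graphs, and graphs with a bound on the maximum or on the minimum degree.

The two degree questions were answered in~\cite{APS,KPS}. Antony et al.~\cite{AGPSSS} extended the triangle-free theorem to $K_t$-free classes, and proved hardness for $P_t$-free and $C_t$-free graphs with $t\ge7$. Hardness for $T$-free graphs is known for all but 41 trees $T$~\cite{APSS}; this covers $P_6$ and leaves $P_5$ as the only undecided path. The chordal and interval cases were raised again by Koch, Pardal and dos Santos~\cite{KPS}, and the chordal case is listed as open by Guti\'errez and Pal~\cite{GP}.

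We extend both the algorithmic and the hardness side of~\cite{FGST}, and resolve the three remaining cases of its list.
\begin{itemize}
\item \PCG{} is solvable in polynomial time for interval graphs (Theorem~\ref{thm:interval}). The same holds for every efficiently recognizable class of $K_{1,t}$-free interval graphs, such as unit interval graphs (Corollary~\ref{cor:unit}). The general theorems of~\cite{FGST,AGPSSS} do not cover these classes: already unit interval graphs have unbounded clique number, independence number and clique-width.
\item \PCG{} is NP-hard for every class between chordal and $C_4$-free graphs, and for every class between weakly chordal and $C_5$-free graphs (Theorem~\ref{thm:hard}). This includes chordal, even-hole-free and perfect graphs.
\item \PCG{} is NP-complete for $P_5$-free graphs and for $C_t$-free graphs with $t\ge4$. No path or cycle remains undecided (Corollary~\ref{cor:dich}).
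\end{itemize}

Some of our tools come from earlier work. Guessing a few vertices of the solution is the starting point of~\cite{FGST}. Resolving two-way choices by \textsc{2-Sat} is standard for partition problems~\cite{FHKM}. Controlling a solution by substituting graphs for vertices, as we do in case~c) of Theorem~\ref{thm:hard}, is an idea from~\cite{APSS}.

Graphs are finite and simple, and \emph{$F$-free} refers to induced subgraphs. A \emph{hole} is an induced cycle of length at least four, and an \emph{antihole} is a hole of the complement. Either is \emph{long} if it has at least five vertices. A graph is \emph{chordal} if it has no hole, and \emph{weakly chordal} if it has no long hole or long antihole. A vertex is \emph{simplicial} if its neighbors form a clique; such a vertex lies on no hole. A \emph{chain} is a family of sets that are pairwise comparable by inclusion.

\section{Partial complementation to interval graphs}

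In this section a \emph{solution} is a set $S$ such that $G\oplus S$ is an interval graph. There may be exponentially many solutions. We first show that polynomially many guesses determine a solution outside a highly structured independent set $X$. We then show that the choices inside $X$ interact only in pairs.

An \emph{asteroidal triple} consists of three pairwise non-adjacent vertices, every two of which are joined by a walk avoiding the closed neighborhood of the third.

\begin{proposition}[\cite{LB}]\label{prop:LB}
A graph is an interval graph if and only if it has no hole and no asteroidal triple.
\end{proposition}

Fix an ordering of $V(G)$ by non-decreasing degree. Call $x$ and $y$ \emph{twins} if $N_G[x]=N_G[y]$. A solution $S$ is \emph{normal} if, in every class of twins, the vertices of $S$ come first. Permuting twins is an automorphism of $G$. Hence every solution can be replaced by a normal one with an isomorphic partial complement.

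\begin{lemma}\label{lem:pairs}
In polynomial time one can list pairs $(P,I)$ of vertex sets with the following property. For every normal solution $S$, some listed pair satisfies $S\setminus I=P$ and $I\setminus S=O_1\cup O_2$, where
\begin{enumerate}[a)]
\item for $i=1,2$, the sets $N_G(x)$ with $x\in O_i$ form a chain, are cliques of $G\oplus S$, and are disjoint from $O_1\cup O_2$;
\item a vertex with neighbors in both $O_1$ and $O_2$ is adjacent in $G$ to every vertex of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(\emptyset,\emptyset)$ serves $S=\emptyset$. Let $S\neq\emptyset$ be a normal solution, and represent $H=G\oplus S$ by intervals $J_v=[a_v,b_v]$ with all endpoints distinct. We describe a suitable pair that can be computed from $G$, a constant number of vertices and one integer. The algorithm tries all values of these data. We often use that $N_G(v)=N_H(v)$ for $v\notin S$.

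Let $\ell\in S$ have the smallest right endpoint $p$, and let $r\in S$ have the largest left endpoint $q$. Every $v\in S$ has $a_v\le q$ and $b_v\ge p$. So $v\in N_G(\ell)$ exactly when $a_v>p$, and $v\in N_G(r)$ exactly when $b_v<q$. Partition $S$ into
\begin{align*}
S_0&=\{v\in S: a_v\le p,\ b_v\ge q\}, & S_1&=\{v\in S: a_v>p,\ b_v\ge q\},\\
S_2&=\{v\in S: a_v\le p,\ b_v<q\}, & S_3&=\{v\in S: a_v>p,\ b_v<q\}.
\end{align*}
If $q<p$, then $S=S_0$. Otherwise $r\in S_1$ and $\ell\in S_2$. The intervals of $S_0\cup S_2$ contain $p$, and those of $S_0\cup S_1$ contain $q$. Thus $S_0$, $S_1$ and $S_2$ are independent in $G$. An interval of $S_0$ meets all intervals of $S$, so the vertices of $S_0$ are isolated in $G[S]$.

\emph{Finding $S_3$.} Assume $p<q$ and let $W=N_G(\ell)\cap N_G(r)$. Then $W\cap S=S_3$. Take $x\in W\setminus S$ and $y\in S_3$, so that $J_y\subseteq[p,q]\subseteq J_x$. A vertex of $N_G[y]$ belongs to $S$ or has an interval meeting $J_y$. In both cases its interval meets $[p,q]$. Hence $N_G[y]\subseteq N_G[x]$, and either $y$ has smaller degree than $x$ or the two are twins. By normality, $S_3$ is an initial segment of $W$. It is therefore determined by $\ell$, $r$ and $|S_3|$.

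\emph{Finding supersets of $S_0,S_1,S_2$.} For $i\le2$, let $Z_i=\bigcup_{v\in S_i}N_G(v)$. If $S_i\ne\emptyset$, let $v_i,v_i'\in S_i$ have the smallest left endpoint and the largest right endpoint, respectively. Their intervals cover all intervals of $S_i$, so $Z_i\setminus S\subseteq N_G(v_i)\cup N_G(v_i')$. We have $Z_0\cap S=\emptyset$. An interval of $S$ that misses an interval of $S_1$ ends before $q$, so $Z_1\cap S\subseteq N_G(r)$. Symmetrically, $Z_2\cap S\subseteq N_G(\ell)$. Thus each $Z_i$ is a union of at most three neighborhoods. Put $I_i=\emptyset$ if $S_i=\emptyset$, and otherwise put
\begin{align*}
I_0&=\{x\in V(G)\setminus Z_0: N_G(x)\subseteq Z_0\},\\
I_1&=\{x\in N_G(\ell)\setminus Z_1: N_G(x)\subseteq Z_1\},\\
I_2&=\{x\in N_G(r)\setminus Z_2: N_G(x)\subseteq Z_2\}.
\end{align*}
Each $I_i$ is independent in $G$ and contains $S_i$. No vertex of $I_i$ has a $G$-neighbor in $S_0$, because $Z_i\cap S_0=\emptyset$.

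\emph{Defining the pair.} Let $[e_1,e_2]$ be the union of the intervals of $S_0$ if $S_0\neq\emptyset$, and let it be $[p,q]$ otherwise. It contains $p$ and $q$. Put
\[
O_1=\{x\in(I_0\cup I_1)\setminus S: b_x<e_1\},\quad
O_2=\{x\in(I_0\cup I_2)\setminus S: a_x>e_2\}.
\]
The intervals of $I_0\setminus S$ miss $[e_1,e_2]$, so $I_0\setminus S\subseteq O_1\cup O_2$. Let $x\in I_1\setminus S$. Then $J_x$ meets $J_\ell$, so $a_x<p$. If $S_0\neq\emptyset$, then $J_x$ misses $[e_1,e_2]$ and $x\in O_1$. If $S_0=\emptyset$, then $x\in O_1$ unless $p\in J_x$. This exception occurs for at most one $x$, since $I_1\setminus S$ is independent in $H$. The set $I_2$ is symmetric. So by deleting at most two vertices outside $S$ from $I_0\cup I_1\cup I_2$, we obtain a set $I$ with $I\setminus S=O_1\cup O_2$. Put $P=S_3\setminus I$, which equals $S\setminus I$.

\emph{Checking a) and b).} Every $z\in Z_0\cup Z_1$ has $b_z\ge e_1$. Indeed, either $z\in S$ and $b_z\ge p$, or $J_z$ meets an interval of $S_0\cup S_1$, and these lie in $[e_1,\infty)$. Therefore, for $x\in O_1$,
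\[
N_G(x)=\{z: e_1\in J_z,\ a_z\le b_x\}.
\]
These sets are cliques of $H$ and form a chain. They avoid $O_1\cup O_2$, whose intervals miss $e_1$. The argument for $O_2$ is symmetric, and a) follows.

If $z$ has neighbors in both $O_1$ and $O_2$, then $J_z\supseteq[e_1,e_2]$. If $z$ were in $S$, it would be in $S_0$ and would have no neighbor in $O_1$. So $z\notin S$. As $J_z$ meets every interval of $S$, we get b).
\end{proof}

A few more guesses put the undecided vertices into the following form.

\begin{definition}
A \emph{frame} consists of disjoint sets $P,X_1,X_2\subseteq V(G)$, with $X=X_1\cup X_2$, and of the following data for each $i$ with $X_i\ne\emptyset$: a clique $Q_i$ of $(G\oplus P)-X$, and vertices $w_i^-,w_i^+\in P\setminus Q_i$, possibly equal. Writing $\tau_i(x)=N_G(x)\sd(P\cap Q_i)$, we require that
\begin{itemize}
\item $N_G(x)\subseteq Q_i$ for all $x\in X_i\cup\{w_i^-,w_i^+\}$, and
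\item $\tau_i(w_i^-)\subseteq\tau_i(x)\subseteq\tau_i(w_i^+)$ for all $x\in X_i$.
\end{itemize}
A set $S$ \emph{fits} the frame if $S\setminus X=P$ and, for $i=1,2$, the sets $N_G(x)$ with $x\in X_i\setminus S$ form a chain.
\end{definition}

\begin{lemma}\label{lem:frames}
In polynomial time one can list frames such that every normal solution fits one of them.
\end{lemma}

\begin{proof}
Let $S$ be a normal solution. Guess its pair from Lemma~\ref{lem:pairs}, so that $I$ and $S\setminus I$ are known. Let $Q_i$ be the largest of the sets $N_G(x)$ with $x\in O_i$, or $\emptyset$ if $O_i=\emptyset$. It is a clique of $H=G\oplus S$, and one guessed vertex determines it. Put $Q=Q_1\cap Q_2$ and
\begin{align*}
Y_1&=\{x\in I\setminus(Q_1\cup Q_2): Q\subseteq N_G(x)\subseteq Q_1\},\\
Y_2&=\{x\in I\setminus(Q_1\cup Q_2\cup Y_1): Q\subseteq N_G(x)\subseteq Q_2\}.
\end{align*}
Let $x\in I\setminus(Y_1\cup Y_2)$. If $x\in S$, then $Q\subseteq N_G(x)$ by Lemma~\ref{lem:pairs}b). If $x\notin S$, then $Q\not\subseteq N_G(x)$, since otherwise Lemma~\ref{lem:pairs}a) would put $x$ in $Y_1\cup Y_2$. Hence we know $S\setminus(Y_1\cup Y_2)$, and in particular $S\cap Q_i$.

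We have $Y_2\setminus S\subseteq O_2$, because a vertex of $Y_2\cap O_1$ would belong to $Y_1$. A vertex of $Y_1\cap O_2$ has neighborhood exactly $Q$, and $Q$ is contained in the neighborhood of every vertex of $Y_1$. So for both $i$, the neighborhoods of the vertices of $Y_i\setminus S$ form a chain.

If $Y_i\cap S=\emptyset$, put $X_i=\emptyset$. Otherwise let $\tau_i(x)=N_G(x)\sd(S\cap Q_i)$ for $x\in Y_i$. For $x\in Y_i\cap S$, this set is $N_H(x)\cap Q_i$. Since $Y_i$ is independent in $G$, the sets $Y_i\cap S$ and $Q_i$ are disjoint cliques of $H$. As $H$ is $C_4$-free, the sets $\tau_i(x)$ with $x\in Y_i\cap S$ form a chain. Guess vertices $w_i^-,w_i^+\in Y_i\cap S$ giving its smallest and largest member, and put
\[
X_i=\{x\in Y_i\setminus\{w_i^-,w_i^+\}:\tau_i(w_i^-)\subseteq\tau_i(x)\subseteq\tau_i(w_i^+)\}.
\]
The only vertices of $S$ in $Y_i\setminus X_i$ are $w_i^-$ and $w_i^+$. Thus $P=S\setminus(X_1\cup X_2)$ is known, and we have a frame that $S$ fits. The algorithm tries all guesses and discards the outcomes that are not frames.
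\end{proof}

The next lemma is the reason for introducing frames.

\begin{lemma}\label{lem:local}
Let $S$ fit a frame, and put $H=G\oplus S$ and $U=V(G)\setminus X$. If $H[U\cup D]$ is an interval graph for every $D\subseteq X$ with $|D|\le2$, then $H$ is an interval graph.
\end{lemma}

\begin{proof}
The vertices of $X\setminus S$ are simplicial in $H$. The set $X$ is independent in $G$, so $X\cap S$ is a clique of $H$. A hole of $H$ would therefore have at most two vertices in $X$, contrary to the assumption. By Proposition~\ref{prop:LB}, it remains to exclude asteroidal triples.

For $x\in(X_i\cap S)\cup\{w_i^-,w_i^+\}$ we have $N_H[x]=\tau_i(x)\cup(S\setminus Q_i)$. Hence, for $x\in X_i\cap S$,
\begin{equation}\label{eq:sandwich}
N_H[w_i^-]\subseteq N_H[x]\subseteq N_H[w_i^+]\subseteq N_H[w_i^-]\cup Q_i.
\end{equation}
Suppose that $H$ has an asteroidal triple. If it contains a vertex $x\in X_i\cap S$, replace $x$ by $w_i^-$ and extend the two walks ending at $x$ by the edge $xw_i^-$. By the first inclusion in~\eqref{eq:sandwich}, the new triple is asteroidal. So we may assume that the triple avoids $X\cap S$. No two vertices of an asteroidal triple have comparable neighborhoods. Since $S$ fits the frame, the triple has at most one vertex in each $X_i$. Its intersection $D$ with $X$ thus has size at most two.

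Consider a walk between two vertices of the triple that avoids $N_H[u]$, where $u$ is the third vertex. We eliminate its internal vertices $x\in X_i$ one at a time, merging consecutive equal vertices.
\begin{itemize}
\item If $x\notin S$, then $x$ is simplicial and can be skipped.
\item If $x\in S$ and $u\notin N_H[w_i^+]$, replace $x$ by $w_i^+$.
\item If $x\in S$ and $u\in N_H[w_i^+]$, then $u\notin N_H[x]$ and~\eqref{eq:sandwich} give $u\in Q_i\setminus N_H[w_i^-]$. The walk therefore avoids the clique $Q_i$. By~\eqref{eq:sandwich}, both neighbors of $x$ on the walk lie in $N_H[w_i^-]$. Replace $x$ by $w_i^-$.
\end{itemize}
Each step gives a walk that still avoids $N_H[u]$. So the triple is asteroidal in $H[U\cup D]$, a contradiction.
\end{proof}

\begin{algo}[\PCG{} for interval graphs]\label{alg:interval}\mbox{}\\
Input: A graph $G$.\\
Output: A solution, or \textsc{None} if there is no solution.
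\begin{enumerate}
\item For every frame listed by Lemma~\ref{lem:frames}:
\begin{enumerate}
\item Introduce a Boolean variable ``$x\in S$'' for each $x\in X$.
\item For $i=1,2$ and all $x,y\in X_i$ with incomparable neighborhoods in $G$, add the clause ``$x\in S$ or $y\in S$''.
\item For all $D'\subseteq D\subseteq X$ with $|D|\le2$ such that $(G\oplus(P\cup D'))-(X\setminus D)$ is not an interval graph, add the clause ``$S\cap D\neq D'$''.
\item If the formula has a satisfying assignment, return $P$ together with the vertices that this assignment selects.
\end{enumerate}
\item Return \textsc{None}.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:interval}
\PCG{} is solvable in polynomial time when $\cG$ is the class of interval graphs.
\end{theorem}

\begin{proof}
A set returned by Algorithm~\ref{alg:interval} fits the current frame by Step~1b, so it is a solution by Step~1c and Lemma~\ref{lem:local}. Conversely, if there is a solution, then there is a normal one, and it fits a listed frame. It satisfies all clauses for that frame, since induced subgraphs of interval graphs are interval graphs.

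There are polynomially many frames. Each needs $\bigO(n^2)$ interval graph tests and one instance of \textsc{2-Sat}, and both problems are solvable in linear time~\cite{BL,APT}.
\end{proof}

If a star is also excluded, we can handle arbitrary subclasses, as~\cite{FGST} does for triangle-free graphs. Unit interval graphs are covered by $t=3$.

\begin{corollary}\label{cor:unit}
If $\cG$ is a class of $K_{1,t}$-free interval graphs recognizable in time $f(n)$, then \PCG{} is solvable in time $f(n)\cdot n^{\bigO(t)}$.
\end{corollary}

\begin{proof}
Let $S$ be normal with $G\oplus S\in\cG$, and guess its pair from Lemma~\ref{lem:pairs}. The vertices of $O_i$ that are not isolated in $G$ are pairwise non-adjacent and have a common neighbor in $G\oplus S$. So there are fewer than $t$ of them. Guess these vertices, and guess how many isolated vertices of $G$ lie in $I\setminus S$. This determines $S$ up to an automorphism of $G$, so one membership test per guess suffices.
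\end{proof}

\section{Hardness of partial complementation to chordal and $P_5$-free graphs}

The \emph{house} is the complement of $P_5$. We prove the following theorem.

\begin{theorem}\label{thm:hard}
Suppose that $\cG$, or the class of complements of its members,
\begin{enumerate}[a)]
\item contains all chordal graphs and only $C_4$-free graphs, or
\item contains all weakly chordal graphs and only $C_5$-free graphs, or
\item is the class of $F$-free graphs, where $F$ is the house or $C_t$ with $t\ge6$.
\end{enumerate}
Then \PCG{} is NP-hard. Moreover, it cannot be solved in time $2^{o(n)}$ unless the Exponential Time Hypothesis (ETH) fails.
\end{theorem}

Weakly chordal graphs are perfect~\cite{Hay} and $C_5$ is not, so b) covers perfect graphs. Our source of hardness is \textsc{3-Sat}.

\begin{proposition}[see~\cite{IPZ}]\label{prop:sat}
\textsc{3-Sat} is NP-complete. Unless ETH fails, it cannot be solved in time $2^{o(m)}$ on formulas with $m$ clauses.
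\end{proposition}

For a graph $B$ and $T\subseteq V(B)$, let $B\star T$ arise from $B$ by reversing the adjacency of all pairs with at least one vertex in $T$. Then
\[
B\star T=\overline B\oplus(V(B)\setminus T),
\]
so the graphs $B\star T$ are exactly the partial complements of $\overline B$. We first give one reduction for all three cases, in which $T$ is required to avoid a prescribed set $A$. Afterwards we enforce this requirement.

Let $F$ be a cycle $c_1c_2\dots c_t$ with $t\ge4$, or the house. For the house we put $t=4$ and view it as the cycle $c_1c_2c_3c_4$ with a vertex $c_5$ adjacent to $c_1$ and $c_4$. We use three \emph{gadgets}. Each is the graph $F\star Y^*$ with a set $K$ of \emph{terminals}:
\[
\begin{array}{c|ccc}
 &\Gamma_1&\Gamma_2&\Gamma_3\\\hline
K&\{c_1,c_3\}&\{c_2,c_3\}&\{c_1,c_2,c_3\}\\
Y^*&\emptyset&\{c_2,c_3\}&\{c_2\}
\end{array}
\]
In each gadget $K$ is independent. The \emph{output} of $\Gamma_3$ is $c_2$ if $t=4$ and $c_3$ if $t\ge5$. Its other two terminals are the \emph{inputs}.

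A \emph{state} of a gadget $\Gamma$ is a set $Y\subseteq K$, and the terminals in $Y\sd Y^*$ are \emph{satisfied}. The graph $\Gamma\star Y$ arises from $F$ by reversing the adjacencies between satisfied terminals and non-terminals, and making two terminals adjacent exactly when at least one is in $Y$. If no terminal is satisfied, then $\Gamma\star Y=F$. A state is \emph{good} if exactly one terminal is satisfied, or if $\Gamma=\Gamma_3$ and exactly the two inputs are satisfied.

\begin{lemma}\label{lem:gadget}
If $Y$ is a good state of a gadget $\Gamma$, then $\Gamma\star Y$ is chordal.
\end{lemma}

\begin{proof}
First let $F$ be a cycle. A path together with a vertex whose neighbors form a subpath is chordal. If only the terminal $c$ is satisfied, then $\Gamma\star Y$ has this form, with the path $F-c$. Indeed, up to symmetry, the neighbors of $c$ are
\[
\begin{array}{ll}
c_3,\dots,c_{t-1}\ \text{ for $c=c_1$ in $\Gamma_1$},\quad & c_3,\dots,c_t\ \text{ for $c=c_2$ in $\Gamma_2$},\\
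c_2,\dots,c_{t-1}\ \text{ for $c=c_1$ in $\Gamma_3$}, & c_4,\dots,c_t\ \text{ for $c=c_2$ in $\Gamma_3$}.
\end{array}
\]
Suppose that the two inputs of $\Gamma_3$ are satisfied. For $t=4$ we get a triangle and an isolated vertex. For $t\ge5$, the neighbors of $c_t$ are $c_2$ and $c_{t-1}$, which are adjacent. After deleting $c_t$, the vertex $c_1$ is universal. Deleting $c_1$ leaves the path $c_3\dots c_{t-1}$ with $c_2$ adjacent to $c_4,\dots,c_{t-1}$. So the graph is chordal.

For the house we list the edges of $\Gamma\star Y$, writing $ij$ for $c_ic_j$.
\[
\begin{array}{c|l|l}
\text{gadget}&\text{satisfied}&\text{edges}\\\hline
\Gamma_1&c_1&13,\ 23,\ 34,\ 45\\
\Gamma_1&c_3&12,\ 13,\ 14,\ 15,\ 35,\ 45\\
\Gamma_2&c_3\ \text{($c_2$ is symmetric)}&12,\ 13,\ 14,\ 15,\ 23,\ 35,\ 45\\
\Gamma_3&c_1&12,\ 13,\ 23,\ 34,\ 45\\
\Gamma_3&c_2&14,\ 15,\ 24,\ 25,\ 34,\ 45\\
\Gamma_3&c_3&12,\ 13,\ 14,\ 15,\ 23,\ 35,\ 45\\
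\Gamma_3&c_1,c_3&12,\ 13,\ 23,\ 35,\ 45
\end{array}
\]
Each of these graphs has no cycle longer than three, or is a forest with an added universal vertex.
\end{proof}

To \emph{link} two vertices $u$ and $v$ means to add a copy of $\Gamma_1$ and a copy of $\Gamma_2$, each with terminals $u,v$ and with new non-terminals.

\begin{algo}[Reduction from \textsc{3-Sat}]\label{alg:red}\mbox{}\\
Input: A formula $\varphi$ with $m$ clauses of three literals each.\\
Output: A graph $B$ with $\bigO(m)$ vertices and a set $A\subseteq V(B)$.
\begin{enumerate}
\item Introduce new variables $z,y_1,\dots,y_m$. Replace the $j$th clause $(\lambda_1\vee\lambda_2\vee\lambda_3)$ by the ordered clauses $(\lambda_1\vee\lambda_2\vee y_j)$ and $(\neg y_j\vee\lambda_3\vee z)$. Call the result $\varphi'$.
\item For each variable $x$ of $\varphi'$, create vertices $v_x$ and $v_{\neg x}$ and link them.
\item For each clause of $\varphi'$, add a disjoint copy of $\Gamma_3$. Assign the first two literals to its inputs and the third to its output. Link a terminal with literal $\lambda$ to $v_\lambda$ if it is $c_2$, and to $v_{\neg\lambda}$ otherwise.
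\item Let $A$ consist of $v_z$ and all non-terminals.
\end{enumerate}
\end{algo}

The terminals form an independent set of $B$, and each gadget is an induced subgraph of $B$. Suppose that a set $T$ of terminals contains exactly one end of every link. Declaring $\lambda$ true when $v_\lambda\in T$ then defines an assignment, and every assignment comes from exactly one such $T$. By Step~3, a terminal of a copy of $\Gamma_3$ is satisfied exactly when its literal is true.

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then $B\star T$ is chordal for some $T\subseteq V(B)\setminus A$.
\end{lemma}

\begin{proof}
Extend a satisfying assignment by making $z$ false and setting $y_j=\neg\lambda_1\wedge\neg\lambda_2$. In every clause of $\varphi'$, the third literal is now true exactly when the first two are false. So the corresponding set $T$ avoids $A$ and puts every gadget in a good state. By Lemma~\ref{lem:gadget}, it suffices to show that any hole $C$ of $H=B\star T$ lies in one gadget.

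If $C$ avoids $T$, it is a cycle of $B-T$. There, each gadget of a link shares only one vertex with the rest of the graph. Hence $C$ lies in such a gadget or uses only edges of the copies of $\Gamma_3$. These copies are disjoint, so $C$ lies in one gadget.

Now let $C$ contain $x\in T$, and let $u,u'$ be the neighbors of $x$ on $C$. The vertices of the non-empty path $R=C-\{x,u,u'\}$ are adjacent to $x$ in $B$, so they are non-terminals. Thus $R$ is also a path of $B$, and $R$ and $x$ lie in one gadget $\Gamma$. Each of $u,u'$ has an $H$-neighbor on $R$, and therefore belongs to $V(\Gamma)\cup T$. If $u\notin V(\Gamma)$, then $u\in T$ and $u$ has no $B$-neighbor in $V(\Gamma)\cup T$. This makes $uu'$ a chord of $C$. So $u\in V(\Gamma)$, and likewise $u'\in V(\Gamma)$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $B\star T$ is $F$-free for some $T\subseteq V(B)\setminus A$, then $\varphi$ is satisfiable.
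\end{lemma}

\begin{proof}
Every gadget has a satisfied terminal. So $T$ contains at least one end of each link, by $\Gamma_1$, and at most one, by $\Gamma_2$. By the copies of $\Gamma_3$, the resulting assignment satisfies $\varphi'$. Since $v_z\notin T$, it makes $z$ false, and hence satisfies $\varphi$.
\end{proof}

Recall that a \emph{module} is a vertex set whose members have the same neighbors outside the set. The house, long holes and long antiholes are \emph{prime}: each of their modules has at most one vertex or is the whole vertex set. So an induced copy of one of them lies inside a given module or meets it in at most one vertex.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
As observed in~\cite{AGPSSS}, we have $\overline G\oplus S=\overline{G\oplus S}$. So we may assume that $\cG$ itself satisfies a), b) or c). Run Algorithm~\ref{alg:red} with $F=C_4$ in case~a), with $F=C_5$ in case~b), and with the given $F$ in case~c). In each case we build a graph $G$ on $\bigO(m)$ vertices that is a yes-instance exactly when $\varphi$ is satisfiable. The theorem then follows from Proposition~\ref{prop:sat}.

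\medskip\noindent\emph{Case a).}
Add to $B$ a vertex $h$ adjacent to $v_z$, and let $L$ consist of $h$ and all terminals. For each $b\in L$, add two copies of $2K_2$ and join $b$ to their eight vertices. Call the result $B'$, and let $G=\overline{B'}$.

Let $\varphi$ be satisfiable and take $T$ from Lemma~\ref{lem:complete}. In $B'\star T$, the set $T$ is a clique. A vertex $d$ of a $2K_2$ attached to $b$ is adjacent to its partner, to $T\setminus\{b\}$, and to $b$ if $b\notin T$. These neighbors form a clique, so $d$ is simplicial. After all such $d$ are deleted, the neighborhood of $h$ is the clique $T\cup\{v_z\}$. Deleting $h$ leaves $B\star T$. Thus $B'\star T$ is chordal and belongs to $\cG$.

Conversely, let $B'\star T$ be $C_4$-free for some $T\subseteq V(B')$. Every added $2K_2$ has a vertex outside $T$, since its complement is $C_4$. Suppose that $a\in A\cap T$. Then $a$ has a $B'$-neighbor $b\in L$. For $v_z$ this is $h$. For non-terminals it holds because $\Gamma_1$ is the cycle $c_1c_2c_3c_4$, $\Gamma_2$ is the path $c_2c_4c_1c_3$, and $\Gamma_3$ is a star with center $c_4$. Put $b'=b$ if $b\notin T$, and otherwise choose any $b'\in L\setminus\{a,b\}$. Take $d,d'\notin T$, one from each $2K_2$ attached to $b'$. In both cases $a,d,b,d'$ is an induced $C_4$ of $B'\star T$, a contradiction. Hence $A\cap T=\emptyset$, and Lemma~\ref{lem:sound} applies to $T\cap V(B)$.

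\medskip\noindent\emph{Case b).}
For each $a\in A$, add to $B$ two vertices adjacent to $a$, called its \emph{guards}. For each guard, add two copies of $C_5$ and join the guard to their ten vertices. Call the result $B'$, and let $G=\overline{B'}$. Being weakly chordal and being $C_5$-free are invariant under complementation, so we examine $H=B'\oplus S$ instead of $G\oplus S$.

Let $\varphi$ be satisfiable and take $T$ from Lemma~\ref{lem:complete}. Let $S$ consist of $V(B)\setminus T$ and four vertices of each added cycle. Suppose that $D$ is a long hole or long antihole of $H$. Neither $D$ nor $\overline D$ has a simplicial vertex. We exclude the added vertices from $D$ in turn.
\begin{itemize}
\item The fifth vertex of an added cycle is simplicial in $H$, so it is not in $D$.
\item After these vertices are deleted, the eight remaining cycle vertices of a guard $g$ form a module $M_g$. It induces $\overline{2P_4}$, which is weakly chordal. So $D$ has at most one vertex in $M_g$.
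\item If $g$ is a guard of $a$, its neighbors in $D$ lie in $\{a\}\cup M_g$. Since $a\in S$, it is adjacent to all of $M_g$. So $g$ would be simplicial in $D$, and $g\notin D$.
\item The non-neighbors in $D$ of a vertex of $D\cap M_g$ now lie in the independent set $T$. This vertex would be simplicial in $\overline D$, so $D$ avoids $M_g$.
\end{itemize}
Thus $D$ lies in $H[V(B)]$, which is the complement of the chordal graph $B\star T$. This is impossible, so $G\oplus S$ is weakly chordal and belongs to $\cG$.

Conversely, let $H$ be $C_5$-free for some $S$. As $C_5$ is self-complementary, each added cycle has vertices both inside and outside $S$. It therefore has an edge $su$ with $s\in S$ and $u\notin S$. Take such edges $s_1u_1$ and $s_2u_2$ in the two cycles of a guard $g$. If $g\in S$, then $g,u_1,s_1,s_2,u_2$ is an induced $C_5$ of $H$. So no guard is in $S$. Now let $a\in A$ have guards $g$ and $g'$, and take $s,s'\in S$ from cycles of $g$ and $g'$, respectively. If $a\notin S$, then $a,g,s,s',g'$ is an induced $C_5$ of $H$. Hence $A\subseteq S$, and Lemma~\ref{lem:sound} applies to $T=V(B)\setminus S$.

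\medskip\noindent\emph{Case c).}
Obtain $G$ from $\overline B$ by replacing each $a\in A$ with a module $M_a$ that induces $F$ and inherits the adjacencies of $a$.

Let $\varphi$ be satisfiable, take $T$ from Lemma~\ref{lem:complete}, and put $S=V(G)\setminus T$. Then $G\oplus S$ arises from $B\star T$ by replacing each $a\in A$ with a module inducing $\overline F$. Since $F$ is prime and not isomorphic to $\overline F$, an induced copy of $F$ would meet each $M_a$ at most once. It would then also occur in the chordal graph $B\star T$. So $G\oplus S$ is $F$-free.

Conversely, if $G\oplus S$ is $F$-free, then $S$ meets every $M_a$. Keep one vertex of $S$ in each $M_a$ and delete the rest of $M_a$. What remains of $G\oplus S$ is a graph $B\star T$ with $T\cap A=\emptyset$, and Lemma~\ref{lem:sound} applies.
\end{proof}

If $\cG$ is recognizable in polynomial time, then \PCG{} is in NP. In particular, it is NP-complete for chordal graphs and for $P_5$-free graphs. The tractable cases in the next statement are from~\cite{FGST}, and paths on at least six vertices are treated in~\cite{AGPSSS,APSS}.

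\begin{corollary}\label{cor:dich}
Let $\cG$ be the class of $F$-free graphs, where $F$ is a path or a cycle. Then \PCG{} is solvable in polynomial time if $F\in\{P_1,P_2,P_3,P_4,C_3\}$, and is NP-complete otherwise.
\end{corollary}

\section{Conclusion and open problems}

Together with~\cite{APS,KPS}, our results determine the complexity of \PCG{} for all five classes listed in~\cite{FGST}. Since chordal graphs are hard while split graphs and interval graphs are easy, it is natural to look for the exact boundary. We do not know the complexity when $\cG$ is the class of
\begin{itemize}
\item strongly chordal graphs,
\item circular-arc graphs or permutation graphs, or
\item $K_{1,3}$-free or $K_{1,4}$-free graphs, the two stars left open in~\cite{AGPSSS}.
\end{itemize}
The running time in Theorem~\ref{thm:interval} is a polynomial of high degree, and we made no attempt to lower it. It would also be interesting to know whether interval graphs remain tractable when two partial complementations are allowed.

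\end{document}
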